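\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\std}{std}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\allowdisplaybreaks

\title{Yes/no card guessing after riffle shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A deck of $n$ cards is riffle shuffled $k$ times, and a player guesses the cards one by one, learning only whether each guess is correct. For a perfectly mixed deck, Diaconis and Graham showed that it is optimal to guess $1$ until it appears, then $2$, and so on. Liu raised the corresponding problem for riffle shuffles. In this paper, we prove that the same strategy is optimal after one shuffle for every $n$, with expected score $n/2+n(n+1)/2^{n+1}$. For arbitrary $k$, we show that the optimal expected score is $u+O(e^{-u/50})$, where $u=n/2^k$, and that the loss of this strategy tends to zero whenever $|k-\log_2 n|\to\infty$. The main step is a sharp inequality for shuffles of two words, obtained by classifying them by their first letter.
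\end{abstract}

\maketitle

\section{Introduction}

Card guessing games give a concrete measure of the order that survives in a shuffled deck. A player guesses the top card, the card is discarded, and this is repeated until the deck is empty. The {\it score} is the number of correct guesses. With {\it complete feedback} the player sees each discarded card, with {\it no feedback} the player is told nothing, and with {\it yes/no feedback} the player is told only whether the guess was correct. These games were studied by Diaconis and Graham \cite{DG81} as models of sequential experiments. For a uniformly random deck of $n$ distinct cards and yes/no feedback, they proved \cite[Theorem 5]{DG81} that the largest expected score is $1+1/2!+\cdots+1/n!$. It is attained by guessing $1$ until the answer is yes, then guessing $2$ until the answer is yes, and so on. We call this the {\it rising strategy}.

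\medskip

We consider decks mixed by riffle shuffles in the Gilbert--Shannon--Reeds model. Let $[n]:=\{1,2,\ldots,n\}$. The {\it standardization} of a word $w=w_1\cdots w_n\in[a]^n$ is the permutation $\std(w)=\sigma_1\cdots\sigma_n$ obtained by numbering the letters $1$ of $w$ from left to right, then the letters $2$, and so on. For example, $\std(2131221)=4172563$. When $w$ is uniformly distributed on $[a]^n$, the deck $\sigma=\std(w)$, read from the top, is called an {\it $a$-shuffle}. Bayer and Diaconis \cite{BD92} showed that $k$ riffle shuffles of the deck $12\cdots n$ produce a $2^k$-shuffle.

\smallskip
For $a=2$ and $2\le n\le 4$, the possible decks are the following. The identity comes from $n+1$ words and every other deck from one word.

$n=2$:\quad 12, 21;\qquad $n=3$:\quad 123, 132, 213, 231, 312;

$n=4$:\quad 1234, 1243, 1324, 1342, 1423, 2134, 2314, 2341,\hfil\break
\indent\hphantom{$n=4$:\quad}3124, 3142, 3412, 4123.

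\medskip

Two of the three games have been studied in detail for riffle shuffles. Without feedback, Ciucu \cite{Ci98} showed that the optimal expected score after one shuffle is $2\sqrt{n/\pi}+O(1)$, and Krityakierne and Thanatipanonda \cite{KT26} found the optimal strategy for any fixed number of shuffles and large $n$. The game with complete feedback was proposed by Bayer and Diaconis \cite{BD92}. Liu \cite{Liu21} solved it for one shuffle, obtaining the expected score $n/2+\sqrt{2n/\pi}+O(1)$. For limit laws and for other shuffles, see Kuba and Panholzer \cite{KP25}, Kuba \cite{Ku26}, Clay \cite{Cl25} and Luo \cite{Luo26a}.

The work on yes/no feedback has concentrated on uniformly shuffled decks with repeated cards, see Diaconis, Graham, He and Spiro \cite{DGHS22} and Luo \cite{Luo26b}. Liu \cite[Section 4, Problem 3]{Liu21} posed the yes/no game for riffle shuffles as an open problem, and pointed to the difficulty of understanding the deck after a negative answer. It is also recorded as open in \cite{Cl25}.

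\medskip

In this paper, we solve this problem exactly for one shuffle, and up to an exponentially small error for any fixed number of shuffles. Let $V(n,a)$ denote the largest expected score with yes/no feedback after an $a$-shuffle of $n$ cards, and let $D(n,a)$ denote the expected score of the rising strategy. We have the following two main results.

\begin{Theorem}\label{th:one}
After one riffle shuffle, the rising strategy is optimal. More precisely, for $n\ge1$,
\[
V(n,2)=D(n,2)=\frac n2+\frac{n(n+1)}{2^{n+1}}.
\]
\end{Theorem}

The values of $V(n,2)$ for $n\le 6$ are
\[
1,\quad \frac74,\quad \frac94,\quad \frac{21}8,\quad \frac{95}{32},\quad \frac{213}{64}.
\]

\begin{Theorem}\label{th:many}
There is an absolute constant $C$ such that, for all $n\ge1$ and $a\ge2$, with $u=n/a$,
\begin{align*}
{\rm (a)}\qquad &(1-u)V(n,a)\le D(n,a),\\[3pt]
{\rm (b)}\qquad &u\le D(n,a)\le V(n,a)\le u+Ce^{-u/50}.
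\end{align*}
\end{Theorem}

Relations (a) and (b) together give
\[
0\le V(n,a)-D(n,a)\le (C+1)\min\{u,\,e^{-u/50}\}.
\]
Thus after $k$ shuffles the loss of the rising strategy is uniformly bounded, and it tends to zero whenever $|k-\log_2n|\to\infty$. We do not prove exact optimality for $k\ge2$, and for $k=\log_2n+O(1)$ we only obtain a bounded loss. It is natural to ask whether $V(n,a)=D(n,a)$ for all $n$ and $a$.

Note that the term $\sqrt{2n/\pi}$ in Liu's formula is absent from Theorem~\ref{th:one}. This is not clear in advance. A player can give up on the order of $\sqrt n$ points to find where the deck was cut, and knowing the cut is worth on the order of $\sqrt n$ points. Theorem~\ref{th:one} says that no such search pays for itself.

\medskip

We now outline the proofs. Relation (a) follows by passing to the inverse of the deck and regarding it as a shuffle (see Section 2). For relation (b), we freeze all letters of $w$ except two consecutive ones, apply an inequality to the interleaving of these two letters, and sum over the pairs (see Section 4). The same inequality yields Theorem~\ref{th:one} (see Section 3). It concerns the following game, in which the player has more moves and more information than in the card game.

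Let $v\in\{1,2\}^N$ be a hidden word, and let $Y$ be its number of letters $1$. In round $i$ of the {\it two-letter game}, the player makes one of the moves
\begin{align*}
\text{\it pass}&,\quad\text{with gain } 0;\\
\text{\it bet}&,\quad\text{with gain } \chi(v_i=2)-\chi(v_i=1);\\
\text{\it test an integer } z&,\quad\text{with gain } \chi(v_i=2,\ Y=z)-\chi(v_i=1),
\end{align*}
where $\chi(\cdot)$ denotes the indicator of a statement. The letter $v_i$ is then revealed. If the player tested $z$ and $v_i=2$, the player also learns whether $Y=z$. In the {\it extended game}, a fourth move is allowed in round $i$ provided that $v_1=\cdots=v_{i-1}=1$. This is the {\it free test}, which gives the same information as testing $i-1$ and has gain $\chi(v_i=2,\ Y=i-1)$.

\begin{Theorem}\label{th:game}
Let $\Gamma(v)$ be the total gain of a strategy on the word $v$. Then
\begin{align}
\sum_{v\in\{1,2\}^N}\Gamma(v)&\le 0 &&\text{in the two-letter game},\label{eq:game}\\[3pt]
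\sum_{v\in\{1,2\}^N}\Gamma(v)&\le \binom{N+1}2 &&\text{in the extended game}.\label{eq:gameext}
\end{align}
\end{Theorem}

Remark. Always passing gives equality in \eqref{eq:game}, but other strategies do so too. For $N=2$, test $0$ in the first round, and in the second round bet if the test succeeded and pass otherwise. The gains on $11,12,21,22$ are $-1,-1,0,2$.

\medskip

Our approach has some resemblance to the work of Han, Ji and Xiong \cite{HJX25} on the inverse descents of Andr\'e permutations. They cut a permutation into two parts, so that its inverse becomes a shuffle of two fixed words. They count these shuffles with prescribed first or last letters, refining Stanley's shuffle theorem \cite{St72}, and then assemble the comparisons for two words into a global one. Only the simplest such count is needed here, namely the number of shuffles with a given first letter. The main ingredient is a function on sets of shuffles which controls all the conditions that a player can impose adaptively.

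\section{Packets and inverse descents}

This section collects the facts on $a$-shuffles that we need, and establishes relation (a) in Theorem~\ref{th:many}. We allow any $a\ge1$ and write $u=n/a$.

A randomized strategy is a mixture of deterministic ones, so we consider only deterministic strategies. The guess $c_i$ in round $i$ is then a function of the previous $i-1$ answers. Round $i$ is called a {\it hit} if $c_i=\sigma_i$, and $X$ denotes the number of hits.

For $w\in[a]^n$, let $N_j$ be the number of letters $j$ in $w$, and let $M_j=N_1+\cdots+N_j$, with $M_0=0$. The cards $M_{j-1}+1,\ldots,M_j$ form the $j$-th {\it packet}. Let $s_j(i)$ be the number of letters $j$ among $w_1,\ldots,w_{i-1}$, and set
\begin{align}\label{eq:top}
t_j(i)&:=M_{j-1}+s_j(i)+1\\
&\phantom{:}=1+|\{l<i\colon w_l\le j\}|+|\{l\ge i\colon w_l<j\}|.\notag
\end{align}
If $w_i=j$, then $\sigma_i=t_j(i)$. The score of the rising strategy is the largest $l$ such that $1,2,\ldots,l$ appear in this order in $\sigma$. It is at least $N_1$, and hence
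\begin{equation}\label{eq:lower}
D(n,a)\ge\EE N_1=u.
\end{equation}

Let $\mathfrak S_n$ be the set of permutations of $[n]$. Write $\des(\alpha)$ for the number of indices $i$ with $\alpha_i>\alpha_{i+1}$, and let $\ides(\sigma)=\des(\sigma^{-1})$. We have $\std(w)=\sigma$ if and only if the letters of $w$, read at the positions $\sigma^{-1}_1,\ldots,\sigma^{-1}_n$, increase weakly, and strictly at each descent of $\sigma^{-1}$. This gives the formula of Bayer and Diaconis.

\begin{Proposition}[\cite{BD92}]\label{prop:BD}
The number of words $w\in[a]^n$ with $\std(w)=\sigma$ is $f(\ides(\sigma))$, where $f(d)=\binom{a+n-1-d}{n}$. In particular, these numbers sum to $a^n$ over $\mathfrak S_n$.
\end{Proposition}

For $1\le l\le n$, define
\[
p_l:=a^{-n}\sum_{\tau\in\mathfrak S_{n-l}}f(\ides(\tau)),
\]
where the empty permutation has no inverse descent.

\begin{Proposition}\label{prop:cards}
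The probability that an $a$-shuffle has prescribed cards in $l$ prescribed positions is at most $p_l$. Moreover,
\[
p_l\le(1+u)^l\,\frac{(n-l)!}{n!}.
\]
\end{Proposition}

\begin{proof}
We may assume that the prescribed cards are distinct elements of $[n]$. Let $I$ be the set of prescribed positions. Deleting these positions from $\sigma$ and reducing the other cards to $1,\ldots,n-l$ gives a permutation $\tau$, and $\sigma\mapsto\tau$ is a bijection from the decks in question onto $\mathfrak S_{n-l}$. The inverse $\sigma^{-1}$ is a shuffle of a word on $I$ and a word $\delta$ on $[n]\setminus I$, where $\delta$ reduces to $\tau^{-1}$. A word has at least as many descents as each of its subwords, so $\ides(\sigma)\ge\ides(\tau)$. Since $f$ is nonincreasing, the first assertion follows from Proposition~\ref{prop:BD}.

For $a\le d\le n-1$ we have $f(d)=0$, while for $0\le d\le a-1$,
\begin{align*}
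f(d)&=\binom{a+n-l-1-d}{n-l}\prod_{r=n-l+1}^{n}\frac{a-1-d+r}{r}\\
&\le\binom{a+n-l-1-d}{n-l}(a+n)^l\,\frac{(n-l)!}{n!}.
\end{align*}
Put $d=\ides(\tau)$ and sum over $\tau$. By Proposition~\ref{prop:BD} for $n-l$ cards, the binomial coefficients sum to $a^{n-l}$. This proves the second assertion.
\end{proof}

For an integer $T\ge1$, let $X_T$ be the number of rounds $i$ with $|\sigma_i-c_i|<T$. Thus $X_1=X$.

\begin{Proposition}\label{prop:near}
For every strategy and $1\le l\le n$,
\[
\PP(X_T\ge l)\le(2T-1)^l\binom nl p_l .
\]
Consequently, $\EE X_T\le12T(1+u)$.
\end{Proposition}

\begin{proof}
Specify the first $l$ rounds counted by $X_T$, together with the differences $\sigma_i-c_i$ in these rounds. There are at most $(2T-1)^l\binom nl$ choices. Each choice determines all answers up to the last of these rounds. Hence it determines the guesses in these rounds, and therefore the $l$ cards. The first assertion now follows from Proposition~\ref{prop:cards}.

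Let $\mu=2T(1+u)\ge2$. Then $\PP(X_T\ge l)\le\mu^l/l!\le(e\mu/l)^l$, which is at most $2^{-l}$ for $l>2e\mu$. So $\EE X_T\le2e\mu+1\le6\mu$.
\end{proof}

\medskip

\noindent{\it Proof of relation {\rm (a)} in Theorem~\ref{th:many}.}
We may assume that $a>n$. For $0\le d\le n-1$,
\[
\frac{f(d+1)}{f(d)}=1-\frac{n}{a+n-1-d}\ge1-u .
\]
The rising strategy scores at least $l$ exactly when $1,\ldots,l$ appear in order. Such a deck is determined by the set of positions of these cards and by the reduction $\tau\in\mathfrak S_{n-l}$ of the other cards. Its inverse is an increasing word followed by a word that reduces to $\tau^{-1}$, so $\ides(\sigma)\le\ides(\tau)+1$. It follows that
\[
D(n,a)\ge(1-u)\sum_{l=1}^n\binom nlp_l .
\]
By Proposition~\ref{prop:near} with $T=1$, the sum is at least $V(n,a)$. \qed

\medskip

We next describe what happens when consecutive packets are merged. Let $W\subseteq[a]$ be an interval of letters. Two words are called {\it $W$-equivalent} if their letters from $W$ occupy the same positions and the words agree in all other positions. For a given word, the packets indexed by $W$ form an interval $Q$ of cards. Given a strategy, we say that $W$ is {\it touched} if there is a round $i$ in which both $c_i$ and $\sigma_i$ belong to $Q$.

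\begin{Proposition}\label{prop:touch}
Two $W$-equivalent words have the same interval $Q$, and their decks agree in every position whose letter is not in $W$. Moreover, $W$ is touched for one of the words if and only if it is touched for the other.
\end{Proposition}

\begin{proof}
The first assertion is clear from the definition of $\std$. Run the strategy on both decks, and suppose that the answers before round $i$ agree. Then both runs make the same guess $c_i$. If the letter in position $i$ is not in $W$, the cards agree, and so do the answers. If it is in $W$ and $c_i\notin Q$, both answers are no. In the remaining case, $W$ is touched in both runs. The second assertion follows by induction on $i$.
\end{proof}

For example, $2131221$ and $3121231$ are $\{2,3\}$-equivalent. Their decks are $4172563$ and $6142573$, and $Q=\{4,5,6,7\}$.

\section{A more general result on shuffles}

This section is devoted to Theorem~\ref{th:game}. We begin by showing that it implies Theorem~\ref{th:one}.

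\medskip

\noindent{\it Proof of Theorem~\ref{th:one}.}
Let $a=2$. We turn a strategy for the card game into a strategy for the extended game on the word $v=w$, so that $N=n$ and $Y=N_1$. Before round $i$, the player of the extended game knows $s_1=s_1(i)$ and $s_2=s_2(i)$. By \eqref{eq:top}, round $i$ is a hit if and only if
\[
w_i=1\ \text{ and }\ c_i=s_1+1,\qquad\text{or}\qquad w_i=2\ \text{ and }\ c_i=Y+s_2+1 .
\]

{\it Case 1}. If $c_i\ne s_1+1$, the player tests $c_i-s_2-1$.

{\it Case 2}. If $c_i=s_1+1$ and $s_2>0$, the player passes. Since $Y\ge s_1$, the round is a hit exactly when $w_i=1$.

{\it Case 3}. If $c_i=s_1+1$ and $s_2=0$, then $s_1=i-1$, and the player makes the free test.

\smallskip
In each case, the player learns whether the round is a hit, and can therefore compute the next guess. In each case, the gain is $\chi(c_i=\sigma_i)-\chi(w_i=1)$. Thus $\Gamma=X-N_1$, and \eqref{eq:gameext} gives
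\[
\EE X\le\frac n2+\frac1{2^n}\binom{n+1}2 .
\]

Now consider the rising strategy. If some letter $2$ precedes some letter $1$ in $w$, then card $N_1+1$ precedes card $N_1$, and the score is $N_1$. Otherwise $w=1^y2^{n-y}$ with $0\le y\le n$, and the score is $n$. Hence the sum of $X-N_1$ over all words is $\sum_{y=0}^n(n-y)=\binom{n+1}2$, and the bound is attained. \qed

\medskip

We turn to the proof of Theorem~\ref{th:game}. For $R\ge0$ and any integer $y$, let $b_R(y)$ be the number of shuffles of the words $1^y$ and $2^{R-y}$. That is, $b_R(y)=\binom Ry$ for $0\le y\le R$, and $b_R(y)=0$ otherwise. If $R\ge1$, then $b_{R-1}(y)$ of these shuffles begin with $2$, and $b_{R-1}(y-1)$ begin with $1$. The difference
\[
d_R(y):=b_{R-1}(y)-b_{R-1}(y-1)=\frac{R-2y}{R}\,b_R(y)
\]
satisfies
\begin{equation}\label{eq:anti}
d_R(R-y)=-d_R(y),\qquad\text{and}\qquad d_R(y)\ge0\ \text{ for }y\le R/2 .
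\end{equation}

\begin{Definition}[The function $\Phi$]
Let $Z_0(y)=0$, and for $R\ge1$ let
\[
Z_R(y)=Z_{R-1}(y)+Z_{R-1}(y-1)+\max\{d_R(y),0\}.
\]
Let $K_R(y,y')=\min\{b_R(y),b_R(y')\}$. For a finite set $A$ of integers, define
\[
\Phi_R(A):=\sum_{y\in A}Z_R(y)-\sum_{\substack{y,y'\in A\\ y<y'}}K_R(y,y').
\]
\end{Definition}

The number $Z_R(y)$ is the best total gain of a player who knows $y$. This is the classical two-colour guessing game, which goes back to Blackwell and Hodges \cite{BH57}. The second sum plays the role of the price of finding $y$ in $A$.

For example, for $R=3$ and $y=0,1,2,3$, the values of $Z_3(y)$ are $3,4,1,0$ and those of $b_3(y)$ are $1,3,3,1$. Both sums in $\Phi_3(\{0,1,2,3\})$ are equal to $8$.

We write $A-1=\{y-1\colon y\in A\}$.

\begin{Proposition}\label{prop:Phi}
For $R\ge1$ and every finite set $A$ of integers,
\begin{equation}\label{eq:slack}
\Phi_R(A)-\Phi_{R-1}(A)-\Phi_{R-1}(A-1)\ \ge\ \max\Big\{0,\ \sum_{y\in A}d_R(y)\Big\}.
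\end{equation}
Moreover, $\Phi_R(A)=0$ whenever $R\ge0$ and $A\supseteq\{0,1,\ldots,R\}$.
\end{Proposition}

\begin{proof}
Let $y<y'$. The binomial coefficients are symmetric and unimodal. Hence $K_R(y,y')=b_R(y)$ if $y+y'\le R$, and $K_R(y,y')=b_R(y')$ if $y+y'\ge R$. Consider
\[
\kappa=K_R(y,y')-K_{R-1}(y,y')-K_{R-1}(y-1,y'-1).
\]
If $y+y'\le R-1$, then $\kappa=b_R(y)-b_{R-1}(y)-b_{R-1}(y-1)=0$. If $y+y'\ge R+1$, the same holds with $y'$ in place of $y$. If $y+y'=R$, then $b_{R-1}(y')=b_{R-1}(y-1)$, and so
\[
\kappa=b_R(y)-b_{R-1}(y')-b_{R-1}(y-1)=d_R(y).
\]
Combining this with the recurrence for $Z_R$, we obtain
\begin{equation}\label{eq:exact}
\Phi_R(A)-\Phi_{R-1}(A)-\Phi_{R-1}(A-1)=\sum_{\substack{y\in A,\ y<R/2\\ R-y\notin A}}d_R(y).
\end{equation}
By \eqref{eq:anti}, the right-hand side is nonnegative. In the sum $\sum_{y\in A}d_R(y)$, the terms with $R-y\in A$ add up to zero, and the other terms with $y>R/2$ are nonpositive. This proves \eqref{eq:slack}.

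We have $\Phi_0(A)=0$ for every $A$, since $b_0(y)\ne0$ only for $y=0$. If $R\ge1$ and $A\supseteq\{0,\ldots,R\}$, then the right-hand side of \eqref{eq:exact} vanishes, and both $A$ and $A-1$ contain $\{0,\ldots,R-1\}$. The last assertion follows by induction on $R$.
\end{proof}

With Proposition~\ref{prop:Phi} in hand, we can bound the gain of every strategy.

\medskip

\noindent{\it Proof of Theorem~\ref{th:game}.}
Suppose that $R$ rounds remain, and let $y$ be the number of letters $1$ among the last $R$ letters. The player knows the first $N-R$ letters and the outcomes of some tests, each of which has the form $y=y_0$ or $y\ne y_0$. Hence the possible suffixes are exactly the shuffles of $1^y$ and $2^{R-y}$ with $y$ in a certain finite set $A$.

For any finite set $A$, let $G_R(A)$ be the largest possible sum, over all these suffixes, of the gain in the last $R$ rounds of the two-letter game. We claim that
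\begin{equation}\label{eq:claim}
G_R(A)\le\Phi_R(A).
\end{equation}
We use induction on $R$. For $R=0$, both sides vanish. Let $R\ge1$, and put $F=\Phi_{R-1}(A)+\Phi_{R-1}(A-1)$. We classify the suffixes by their first letter. After a letter $1$, the set $A$ is replaced by $A-1$, whatever the move was.

\smallskip
{\it Case 1}. The player passes. After a letter $2$ the set is still $A$, so the total gain is at most $F$.

{\it Case 2}. The player bets. The information is the same as in Case 1, and the gains in this round add up to $\sum_{y\in A}d_R(y)$. The total gain is at most $F+\sum_{y\in A}d_R(y)$.

{\it Case 3}. The player tests whether $y=y_0$. If $y_0\notin A$, this is no better than passing. If $y_0\in A$, the gains in this round add up to
\[
b_{R-1}(y_0)-\sum_{y\in A}b_{R-1}(y-1).
\]
After a letter $2$, the set becomes $\{y_0\}$ or $A\setminus\{y_0\}$. By the definition of $\Phi$,
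\begin{equation}\label{eq:split}
\Phi_{R-1}(\{y_0\})+\Phi_{R-1}(A\setminus\{y_0\})=\Phi_{R-1}(A)+\sum_{y\in A\setminus\{y_0\}}K_{R-1}(y,y_0).
\end{equation}
Since $K_{R-1}(y,y_0)\le b_{R-1}(y)$, the total gain is again at most $F+\sum_{y\in A}d_R(y)$.

\smallskip
In all three cases, \eqref{eq:slack} shows that the total gain is at most $\Phi_R(A)$. This proves \eqref{eq:claim}. Taking $R=N$ and $A=\{0,\ldots,N\}$, we obtain \eqref{eq:game} from Proposition~\ref{prop:Phi}.

\medskip

Let $G^*_R(A)$ be the corresponding maximum in the extended game when all letters revealed so far are equal to $1$. We claim that
\[
G^*_R(A)\le\Phi_R(A)+\binom{R+1}2 ,
\]
and again use induction, the case $R=0$ being trivial. After a letter $2$ the free test is no longer allowed, so \eqref{eq:claim} applies. After a letter $1$ the induction hypothesis applies. Thus each of the three ordinary moves gives at most $\Phi_R(A)+\binom R2$.

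The free test asks whether $y=0$. If $0\notin A$, it is equivalent to passing. Otherwise its gains in this round add up to $b_{R-1}(0)=1$. The last sum in \eqref{eq:split}, with $y_0=0$, has at most $R-1$ nonzero terms, each equal to $1$. So the total gain is at most
\[
1+(R-1)+F+\binom R2\le\Phi_R(A)+\binom{R+1}2 .
\]
This proves the claim, and \eqref{eq:gameext} follows as before. \qed

\section{Repeated shuffles and adjacent packets}

In this section, we establish relation (b) in Theorem~\ref{th:many}. In view of \eqref{eq:lower}, only the upper bound for $V(n,a)$ remains to be proved. Fix $a\ge2$ and a strategy.

We shall apply \eqref{eq:game} to the letters $j-1$ and $j$ for every $j$. To do so, we have to decide at which packet a guess is aimed, and for the pair $(j-1,j)$ this decision must not use the interleaving of these two letters. The following thresholds serve this purpose.

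\begin{Definition}[Windows and thresholds]
For $2\le j\le a$, let $g=\min\{j,3\}$, and call $W_j=\{j-g+1,\ldots,j\}$ the $j$-th window. Let $T_j$ be the number of letters of $w$ in $W_j$, and let $S_j(i)$ be the number of such letters among $w_1,\ldots,w_{i-1}$. Define
\[
\theta_j(i):=M_{j-g}+1+\frac{(g-3/2)\,T_j+S_j(i)}{g},
\]
and set $\theta_1(i)=-\infty$ and $\theta_{a+1}(i)=+\infty$. The window $W_j$ is called good if
\[
t_{j-1}(i)\le\theta_j(i)<t_j(i)\qquad\text{for all }1\le i\le n,
\]
and bad otherwise.
\end{Definition}

Note that $T_j$ and $\theta_j(i)$ depend only on the $W_j$-equivalence class of $w$.

\begin{Proposition}\label{prop:window}
We have $\theta_2(i)\le\cdots\le\theta_a(i)$. Moreover, conditionally on the $W_j$-equivalence class of $w$, the probability that $W_j$ is bad is at most
\[
2(T_j+1)\,e^{-T_j/18}.
\]
\end{Proposition}

\begin{proof}
We omit the argument $i$. For $3\le j\le a-1$,
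\[
\theta_{j+1}-\theta_j=N_{j-2}+\frac{N_{j+1}-N_{j-2}}2+\frac{s_{j+1}-s_{j-2}}3\ge0,
\]
since $s_{j-2}\le N_{j-2}$. If $a\ge3$, we also have
\[
\theta_3-\theta_2=\frac{T_3}2+\frac{S_3}3-\frac{T_2}4-\frac{S_2}2\ge\frac{T_2}4-\frac{S_2}6\ge0 .
\]

For the second assertion we may assume that $T_j\ge1$. Given the equivalence class, the $T_j$ letters from $W_j$ are independent and uniform on $W_j$. By \eqref{eq:top}, each of $t_{j-1}$ and $t_j$ is then a constant plus a sum of $T_j$ independent indicators. Their means are, respectively,
\[
M_{j-g}+1+\frac{(g-2)T_j+S_j}{g}\qquad\text{and}\qquad M_{j-g}+1+\frac{(g-1)T_j+S_j}{g}.
\]
Thus $\theta_j$ lies midway between the two means, at distance $T_j/(2g)\ge T_j/6$ from each.

Hoeffding's inequality \cite{Ho63} states that a sum of $T$ independent variables with values in $[0,1]$ exceeds its mean by $x>0$ or more with probability at most $e^{-2x^2/T}$, and the same holds below the mean. So each of the events $t_{j-1}>\theta_j$ and $t_j\le\theta_j$ has conditional probability at most $e^{-T_j/18}$. These events depend on $i$ only through $S_j(i)$, which takes at most $T_j+1$ values. The assertion follows by the union bound.
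\end{proof}

For $2\le j\le a$, let $\beta_j=T_j$ if $W_j$ is both touched and bad, and let $\beta_j=0$ otherwise. Set $\beta_{a+1}=0$. The next proposition is where the comparisons for adjacent packets are assembled.

\begin{Proposition}\label{prop:tele}
We have $\displaystyle \EE X\le u+4\sum_{j=2}^a\EE\beta_j$.
\end{Proposition}

\begin{proof}
Let $e_j(i)=\chi(c_i>\theta_j(i))$. By Proposition~\ref{prop:window},
\[
1=e_1(i)\ge e_2(i)\ge\cdots\ge e_{a+1}(i)=0 .
\]
For $1\le j\le a$, define
\[
\Delta_j:=\sum_{i\colon w_i=j}\big(\chi(c_i=\sigma_i)+e_{j+1}(i)\big)-\sum_{i\colon w_i=j-1}e_j(i).
\]
The sum over $j$ telescopes, and gives $X=\Delta_1+\cdots+\Delta_a$.

A hit in a round $i$ with $w_i=j$ is called {\it regular} if $e_j(i)=1$ and $e_{j+1}(i)=0$. If it is irregular, then $t_j(i)\le\theta_j(i)$ or $t_j(i)>\theta_{j+1}(i)$. So $W_j$ is bad in the first case, and $W_{j+1}$ is bad in the second. This bad window contains the letter $j$, and hence it is touched.

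Each round with $w_i=1$ contributes at most $1$ to $\Delta_1$, unless it is an irregular hit, in which case it contributes $2$. Since $N_1\le T_2$, we get
\begin{equation}\label{eq:D1}
\Delta_1\le N_1+\beta_2 .
\end{equation}

Now let $2\le j\le a$, and condition on the $\{j-1,j\}$-equivalence class of $w$. Renaming $j-1$ and $j$ as $1$ and $2$, the subword formed by these letters is a uniform word $v\in\{1,2\}^N$, where $N=N_{j-1}+N_j$ is fixed and $Y=N_{j-1}$. The class determines $M_{j-2}$ and, by Proposition~\ref{prop:touch}, the cards in all other positions. It also determines $\theta_j(i)$ and $\theta_{j+1}(i)$, because $W_j$ contains both $j-1$ and $j$, and so does $W_{j+1}$ when $j<a$.

A player of the two-letter game on $v$ can therefore imitate our strategy, supplying the answers as follows. In a position that does not belong to $v$, the card is known, and the true answer is supplied. In a position $i$ that belongs to $v$, let $c$ be the guess proposed by the strategy. The player
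\begin{itemize}
\item passes, if $c\le\theta_j(i)$;
\item tests $c-M_{j-2}-s_j(i)-1$, if $\theta_j(i)<c\le\theta_{j+1}(i)$;
\item bets, if $c>\theta_{j+1}(i)$.
\end{itemize}
If the revealed letter is $j-1$, the card $M_{j-2}+s_{j-1}(i)+1$ is known, and the true answer is supplied. If it is $j$ and the player has tested, the outcome of the test is supplied. This is the true answer, since the card is $M_{j-2}+Y+s_j(i)+1$. If it is $j$ and the player has not tested, the answer no is supplied.

Let $\Gamma_j$ be the total gain of this player. By \eqref{eq:game}, its conditional mean is at most $0$ in every class, so $\EE\Gamma_j\le0$.

Suppose that the card game has no irregular hit with $w_i=j$. By induction on the round, all supplied answers are true and the proposed guesses are the $c_i$. Comparing the gains of the three moves with the definition of $\Delta_j$, we find that $\Delta_j=\Gamma_j$.

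Suppose instead that there is such an irregular hit. Then $W_j$ or $W_{j+1}$ is touched and bad, and this window contains the letters $j-1$ and $j$. Since $\Delta_j\le2N_j$ and $\Gamma_j\ge-N_{j-1}$, we have $\Delta_j-\Gamma_j\le2\beta_j+2\beta_{j+1}$. Thus in both cases
\begin{equation}\label{eq:Dj}
\Delta_j\le\Gamma_j+2\beta_j+2\beta_{j+1}.
\end{equation}
Adding \eqref{eq:D1} and \eqref{eq:Dj} for $2\le j\le a$, and taking expectations, completes the proof.
\end{proof}

By Proposition~\ref{prop:window}, a window with many cards is rarely bad. When $a$ is large there may be many windows with few cards, and we have to show that the player cannot find them. For $T\ge1$, let $m(T)$ be the expected number of indices $j$ such that $W_j$ is touched and $T_j=T$.

\begin{Proposition}\label{prop:sparse}
For $T\ge1$, we have $m(T)\le37\,T(1+u)\min\{1,\ 3^Te^{-u}\}$.
\end{Proposition}

\begin{proof}
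If a window with $T$ cards is touched in round $i$, then $|\sigma_i-c_i|<T$. The letter $w_i$ lies in at most three windows. By Proposition~\ref{prop:near},
\[
m(T)\le3\,\EE X_T\le36\,T(1+u).
\]

For the other bound, first let $3\le j\le a$. Replace the three letters of $W_j$ by the letter $j-2$, and decrease all letters larger than $j$ by $2$. This gives a word $\bar w\in[a-2]^n$, and every $\bar w$ with $T$ letters $j-2$ arises from exactly $3^T$ words $w$. The deck $\std(\bar w)$ is the deck of a word that is $W_j$-equivalent to $w$. By Proposition~\ref{prop:touch}, $W_j$ is touched for $w$ if and only if $\{j-2\}$ is touched for $\bar w$, under the same strategy.

As $j$ runs from $3$ to $a$, the index $j-2$ runs over all packets of $\bar w$. The number of touched packets of size $T$ is at most $X_T$. Applying Proposition~\ref{prop:near} to the $(a-2)$-shuffle, we see that the indices $j\ge3$ contribute to $m(T)$ at most
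\[
3^T\Big(1-\frac2a\Big)^n\cdot12\,T\Big(1+\frac n{a-2}\Big)\le36\,T(1+u)\,3^Te^{-u}.
\]
Finally, merging the letters $1$ and $2$ shows that $\PP(T_2=T)\le2^T(1-1/a)^n\le3^Te^{-u}$. The two contributions together give the second bound.
\end{proof}

We can now complete the proof of Theorem~\ref{th:many}.

\medskip

\noindent{\it Proof of relation {\rm (b)} in Theorem~\ref{th:many}.}
By Proposition~\ref{prop:touch}, the $W_j$-equivalence class of $w$ determines both $T_j$ and whether $W_j$ is touched.  Conditioning on this class and using Proposition~\ref{prop:window}, we obtain
\[
\sum_{j=2}^a\EE\beta_j\le\sum_{T\ge1}2T(T+1)\,e^{-T/18}\,m(T).
\]
We have $\min\{1,x\}\le x^{1/40}$ for $x>0$, and $1/18-(\ln3)/40>1/36$. Hence Propositions~\ref{prop:tele} and~\ref{prop:sparse} give
\[
\EE X-u\le296\,(1+u)\,e^{-u/40}\sum_{T\ge1}T^2(T+1)\,e^{-T/36}\le Ce^{-u/50}
\]
for an absolute constant $C$. Since the strategy was arbitrary, $V(n,a)\le u+Ce^{-u/50}$. \qed

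\end{document}
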